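\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of a directed version of the\\ Corr\'adi--Hajnal Corollary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Corr\'adi and Hajnal, minimum degree $2k$ forces a triangle factor in a graph on $3k$ vertices. Czygrinow, Kierstead and Molla showed that minimum total degree $4k-1$ forces a directed graph on $3k$ vertices to have a factor with any prescribed numbers of cyclic and transitive triangles, provided that at least one is transitive. They deduced this from a theorem on multigraphs, whose proof is a long case analysis. We give a short, self-contained proof of the multigraph theorem in full. It studies a single extremal partition into triples and averages over the ways to swap a vertex between two of them. The same averaging proves Wang's theorem on cyclic triangles in one paragraph.
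\end{abstract}

\section{Introduction}

We write $|G|$ for the order of a graph $G$ and $\delta(G)$ for its minimum degree. Subgraphs are \emph{independent} when no two share a vertex. A \emph{tiling} is a family of independent subgraphs, not necessarily induced, and a \emph{factor} is a tiling that covers every vertex. Corr\'adi and Hajnal \cite{CH} showed in 1963 that the conditions $|G|\ge3k$ and $\delta(G)\ge2k$ force $k$ independent cycles. Enomoto \cite{E} later reached the same conclusion from an Ore-type condition. When $|G|=3k$, all the cycles are triangles.

\begin{cor}[Corr\'adi and Hajnal]\label{cor:CH}
If $|G|=3k$ and $\delta(G)\ge2k$, then $G$ has a triangle factor.
\end{cor}

Now let $\overrightarrow G$ be a directed graph with no loops and at most one edge in each direction between any two vertices. Its \emph{minimum total degree} $\delta_t(\overrightarrow G)$ is the least number of edges at a vertex. A triangle in $\overrightarrow G$ is either \emph{cyclic} or \emph{transitive}. The threshold for cyclic triangles was found by Wang \cite{W}.

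\begin{thm}[Wang]\label{thm:Wang}
If $|\overrightarrow G|=n$ and $\delta_t(\overrightarrow G)\ge\frac{3n-3}{2}$, then $\overrightarrow G$ contains $\lfloor\frac n3\rfloor$ independent cyclic triangles.
\end{thm}

Czygrinow, Kierstead and Molla \cite{CKM} discovered that a much smaller degree is enough once a single transitive triangle is allowed.

\begin{cor}[to Theorem~\ref{thm:main}]\label{cor:main}
Let $c\ge0$ and $t\ge1$ be integers with $c+t=\lfloor\frac n3\rfloor$. If $|\overrightarrow G|=n$ and $\delta_t(\overrightarrow G)\ge\frac{4n-3}{3}$, then $\overrightarrow G$ has a tiling by $c$ cyclic and $t$ transitive triangles.
\end{cor}

Their main result concerns multigraphs, and we keep their terminology. Let $\mu(u,v)$ be the number of edges joining $u$ and $v$. A loopless multigraph is \emph{standard} if $\mu(u,v)\le2$ for all $u,v$. Degrees count edges with multiplicity. A \emph{$j$-triangle} has three pairwise adjacent vertices and $j$ edges.

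\begin{thm}[Czygrinow, Kierstead and Molla]\label{thm:main}
Let $M$ be a standard multigraph on $n\ge3$ vertices with $\delta(M)\ge\frac{4n-3}{3}$. Then $M$ contains $\lfloor\frac n3\rfloor$ independent triangles, of which one is a $4$-triangle and all the others are $5$-triangles.
\end{thm}

To obtain Corollary~\ref{cor:main}, forget the directions of the edges. A doubled pair may be used in either direction, so a $4$-triangle yields a transitive triangle and a $5$-triangle yields both kinds. Doubling every edge of a graph shows that Theorem~\ref{thm:main} also contains Corollary~\ref{cor:CH}. Constructions from \cite{CKM} show that neither its hypothesis nor its conclusion can be improved.

\begin{example}
Start from $3k$ vertices with every pair doubled. Deleting all edges inside a set of $k+1$ vertices leaves minimum degree $4k-2$ and no triangle factor. Alternatively, for $k\ge3$, split the vertices into two sets whose sizes are at most $2k-1$ and not divisible by $3$, and keep only one edge on each crossing pair. The minimum degree is at least $4k-1$. Every $5$-triangle lies within one of the sets, so the $5$-triangles form no factor.
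\end{example}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The only earlier proof we know is that of \cite{CKM}; see also \cite{M}. It starts from an edge-maximal counterexample, makes several further extremal choices, and passes through four propositions and nine claims, many with their own case analyses. Ours uses one extremal choice, two elementary counting propositions and five claims, none with more than two cases. It quotes no other result, not even Corollary~\ref{cor:CH}.

We retain the outline of \cite{CKM}, which adapts Enomoto's argument: reduce to one leftover triple, and then repair it with the help of two tiles. In the numbering of the arXiv version of \cite{CKM}, our Proposition~\ref{prop:swap} corresponds to their Claim~5, our Claim~\ref{clm:path} is their Proposition~16 with a new proof, and our Claim~\ref{clm:a} is a variant of their Claim~3. The coefficients in \eqref{eq:B} and the reduction to $n\equiv0\pmod3$ are also theirs. The saving comes from minimizing the number of edges missing \emph{inside the tiles}, a device that goes back at least to Lov\'asz's partition theorem \cite{L}. Together with the identities \eqref{eq:swap}, this gives a quick reduction to one leftover triple. It also lets us choose the vertex $a$ in Claim~\ref{clm:a} so that one short argument replaces their Claims~6--9.

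Related results have been obtained by other methods. Czygrinow, DeBiasio, Kierstead and Molla \cite{CDKM} found the total degree threshold for factors of transitive tournaments of any order. Chang, DeBiasio, Kierstead, Wei and Yan \cite{CDKWY} recently derived that result from the Hajnal--Szemer\'edi theorem \cite{HS} by a short reduction. This covers the case $c=0$ of Corollary~\ref{cor:main}, but produces no cyclic triangles. Li and Zhang \cite{LZ} used an exchange argument to obtain transitive triangle factors from a degree sequence condition. Factors of other tournaments in large directed graphs are treated in \cite{CDMT,T}.

After fixing notation, we illustrate the averaging in Section~\ref{sec:warm} by proving the multigraph form of Theorem~\ref{thm:Wang}. Section~\ref{sec:main}, which does not depend on Section~\ref{sec:warm}, contains the proof of Theorem~\ref{thm:main}.

\subsection{Additional notation}

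Let $M$ be a standard multigraph with vertex set $V$. We write $uv$ for a pair of vertices, $xyz$ for a triple, and $X+v$ and $X-v$ for the result of adding or removing a vertex. It is convenient to count missing edges, so the \emph{weight} of a pair is
\[
w(uv):=2-\mu(u,v)\in\{0,1,2\}.
\]
For $X,Y\subseteq V$, let $w(X)$ be the total weight of the pairs in $X$, and put
\[
w(v,X):=\sum_{u\in X-v}w(uv),\qquad w(Y,X):=\sum_{v\in Y}w(v,X).
\]
A triple is \emph{good} if its weight is at most $1$, and \emph{bad} otherwise. It is \emph{fair} if its weight is at most $2$ and it contains no pair of weight $2$. Thus a triple spans a $5$-triangle exactly when it is good, and spans a $4$-triangle exactly when it is fair. Good triples are fair.

Let $A=e+v$ and $B$ be disjoint triples. \emph{Swapping} $v$ with a vertex $u\in B$ replaces them by $e+u$ and $B-u+v$. Summing over the three choices of $u$ gives
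\begin{equation}\label{eq:swap}
\sum_{u\in B}w(e+u)=3w(e)+w(e,B),\qquad
\sum_{u\in B}w(B-u+v)=w(B)+2w(v,B).
\end{equation}

\section{Warm-up}\label{sec:warm}

The following strengthening of Theorem~\ref{thm:Wang} is Theorem~13 of \cite{CKM}. Under its hypothesis, minimizing the total weight is all that is needed.

\begin{thm}
A standard multigraph on $n$ vertices with minimum degree at least $\frac{3n-3}{2}$ contains $\lfloor\frac n3\rfloor$ independent $5$-triangles.
\end{thm}

\begin{proof}
Here $w(v,V)\le\frac{n-1}{2}$ for every vertex $v$. Choose $k:=\lfloor\frac n3\rfloor$ disjoint triples of least total weight, and let $R$ be the set of uncovered vertices. Suppose that one of the triples, $A$, is bad. Then $A=e+v$ with $w(v,e)\ge2$, and by minimality $w(r,e)\ge2$ for all $r\in R$. So the sum of $2w(v,B)+w(e,B)$ over the other $k-1$ triples $B$ is at most
\[
2(n-1)-6-2|R|<6(k-1).
\]
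Take $B$ for which this term is at most $5$. By \eqref{eq:swap}, the weights produced by the three swaps of $v$ into $B$ add up to at most $3w(e)+w(B)+5<3(w(A)+w(B))$. Hence one swap lowers the total weight, a contradiction.
\end{proof}

\section{Main Theorem}\label{sec:main}

Two propositions tell us when an exchange produces good or fair triples. The first is immediate from the definitions.

\begin{prop}\label{prop:fair}
Let $e+u$ and $f+v$ be triples with $w(e)\le1$ and $w(f)\le1$. If $w(u,e)\le1$, then $e+u$ is fair. If $w(u,e)+w(v,f)\le1$, then one of the two triples is good and the other is fair.\qed
\end{prop}

\begin{prop}\label{prop:swap}
Let $B$ be a good triple and let $v\notin B$.
\begin{enumerate}[label=\textup{(\alph*)},nolistsep]
\item At most $w(v,B)$ of the three triples $B-u+v$, $u\in B$, are bad.
\item If $e$ is a pair of weight $0$ disjoint from $B+v$, and $2w(v,B)+w(e,B)\le5$, then $B-u+v$ and $e+u$ are both good for some $u\in B$.
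\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:swap}, the triples $B-u+v$ have total weight at most $2w(v,B)+1$, which gives (a). In (b), at most $\frac12w(e,B)$ of the triples $e+u$ are bad, and $w(v,B)+\frac12w(e,B)<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We need $\lfloor\frac n3\rfloor$ disjoint triples, one fair and the rest good. Call such a family a \emph{solution}. The main case is that in which $3$ divides $n$.

\bigskip\noindent\emph{Case 0}: $n=3k$. Since $\delta(M)\ge4k-1$,
\begin{equation}\label{eq:deg}
w(v,V)\le2k-1\quad\text{for all }v\in V.
\end{equation}
Assume that there is no solution. Choose a partition $\mathcal P$ of $V$ into triples that minimizes, in order of priority,
\begin{enumerate}[label=(\roman*),nolistsep]
\item the number of bad triples,
\item the total weight of the bad triples,
\item the total weight of the good triples.
\end{enumerate}

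\begin{claim}\label{clm:zero}
Every triple of $\mathcal P$ contains a pair of weight $0$.
\end{claim}

\begin{proof}
Suppose that $A\in\mathcal P$ does not. Then $w(A)\ge3$, so \eqref{eq:deg} gives
\[
w(A,V\smallsetminus A)\le3(2k-1)-6<6(k-1).
\]
Hence $w(A,B)\le5$ for some $B\in\mathcal P-A$. Write $A=e+v$ with $w(v,B)\le1$. Note that $w(v,e)\ge2$.

Suppose that $B$ is bad. By \eqref{eq:swap}, the weights produced by the three swaps of $v$ into $B$ add up to at most $3w(e)+w(B)+6<3(w(A)+w(B))$. So one swap lowers the total weight of two bad triples, contrary to (i) or (ii).

So $B$ is good. By (i) and (ii), $w(u,e)\ge2$ for each $u\in B$ such that $B-u+v$ is good. If moreover $w(B-u+v)<w(B)$, then (i)--(iii) give $w(u,e)\ge3$. As $w(e,B)\le5$, some triple $B-u+v$ is bad. This forces $w(B)=w(v,B)=1$, and then by \eqref{eq:swap} the three triples $B-u+v$ have weights $2$, $1$ and $0$. Thus $w(A,B)=w(v,B)+w(e,B)\ge1+2+3$, a contradiction.
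\end{proof}

\begin{claim}\label{clm:seven}
Let $A=e+v\in\mathcal P$ be bad, with $w(e)=0$, and let $B\in\mathcal P$ be good. If $2w(v,B)+w(e,B)\le7$, then $w(A)=2$ and $w(B)=0$.
\end{claim}

\begin{proof}
By \eqref{eq:swap}, the weights produced by the three swaps of $v$ into $B$ add up to at most $8$. So one swap produces two triples of total weight at most $2$. By (i) one of them is bad, so their weights are $2$ and $0$. Now apply (ii) and (iii).
\end{proof}

\begin{claim}\label{clm:one}
At most one triple of $\mathcal P$ is bad.
\end{claim}

\begin{proof}
Let $L$ be the union of the bad triples of $\mathcal P$. By (i), $L$ contains no good triple, and for good $B\in\mathcal P$ the set $L\cup B$ contains no two disjoint good triples.

Suppose that $e_1+v$ and $e_2+v'$ are distinct bad triples of $\mathcal P$. By Claim~\ref{clm:zero} we may take $w(e_1)=w(e_2)=0$. Put
\[
g(X):=2w(v,X)+w(e_1,X)+w(e_2,X).
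\]
Every $u\in L\smallsetminus e_i$ has $w(u,e_i)\ge2$. So $w(e_i,L)\ge2(|L|-2)$ and $w(v,L)\ge4$, whence $g(L)\ge4|L|$. But $g(V)<4|V|$ by \eqref{eq:deg}. Therefore $g(B)\le11$ for some good $B\in\mathcal P$.

Proposition~\ref{prop:swap}(b) gives $2w(v,B)+w(e_i,B)\ge6$ for both $i$, so $w(e_i,B)\le5$ for both $i$. Thus there are $u_1,u_2\in B$ such that $e_1+u_1$ and $e_2+u_2$ are good. Any such $u_1$ and $u_2$ must coincide, say $u_1=u_2=u$, so both vertices of $B-u$ have weight at least $2$ to each $e_i$. Hence $w(e_i,B)\ge4$ for both $i$. It follows that $w(v,B)\le1$ and $2w(v,B)+w(e_1,B)\le7$. By Claim~\ref{clm:seven}, $w(B)=0$. Now $B-u+v$ and $e_1+u$ are disjoint good triples, a contradiction.
\end{proof}

Since $\mathcal P$ is not a solution, it has exactly one bad triple $W$, and $W$ is not fair. Write $W=e+v$ with $w(e)=0$. By \eqref{eq:deg}, the sum of $2w(v,B)+w(e,B)$ over $B\in\mathcal P-W$ is at most $4(2k-1)-3w(W)<8(k-1)$. So Claim~\ref{clm:seven} applies to some $B$ and gives $w(W)=2$. We may therefore write
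\[
W=xyz,\qquad w(xz)=2,\qquad w(xy)=w(yz)=0.
\]

\begin{claim}\label{clm:path}
Every $B\in\mathcal P-W$ satisfies $w(xz,B)\ge4$ or $w(y,B)=6$.
\end{claim}

\begin{proof}
Otherwise $w(xz,B)\le3$ and $w(yu)\le1$ for some $u\in B$. The pairs $yu$ and $B-u$ each have weight at most $1$, and
\[
\bigl(w(x,yu)+w(z,B-u)\bigr)+\bigl(w(z,yu)+w(x,B-u)\bigr)=w(xz,B)\le3.
\]
One bracket is at most $1$. By Proposition~\ref{prop:fair}, $W\cup B$ splits into a good triple and a fair triple, which gives a solution.
\end{proof}

By \eqref{eq:deg}, $w(xz,V\smallsetminus W)\le2(2k-1)-4<4(k-1)$. Fix $A\in\mathcal P-W$ with $w(xz,A)\le3$. Then $w(y,A)=6$ by Claim~\ref{clm:path}.

\begin{claim}\label{clm:a}
After interchanging $x$ and $z$ if necessary, there is $a\in A$ such that $A-a+x$ is good, $A-a+z$ is fair, and $w(az)\le1$.
\end{claim}

\begin{proof}
If no pair between $xz$ and $A$ has weight $2$, choose $a$ with $w(A-a)=0$, and name $x$ and $z$ so that $w(x,A-a)\le1$. All three requirements hold.

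Otherwise we may assume that $w(xa)=2$ for some $a\in A$. Then $w(x,A-a)+w(z,A)\le1$, so $A-a+z$ is fair and $w(az)\le1$. Suppose that $A-a+x$ is bad. Then $w(A-a)=w(x,A-a)=1$ and $w(z,A)=0$. Take $a'\in A-a$ with $w(xa')=0$. Swapping $z$ with $a'$ replaces $W$ and $A$, of weights $2$ and $1$, by $xya'$ and $A-a'+z$, of weights $2$ and $0$. This contradicts (iii).
\end{proof}

Put $h(X):=2w(ay,X)+w(xz,X)$. From $w(y,A)=6$ and $w(xz)=2$ we get $h(A)\ge12$ and $h(W)\ge8$. By \eqref{eq:deg}, the remaining triples contribute at most $6(2k-1)-20<12(k-2)$ to $h(V)$. So some $B\in\mathcal P\smallsetminus\{W,A\}$ satisfies
\begin{equation}\label{eq:B}
2w(a,B)+2w(y,B)+w(x,B)+w(z,B)\le11.
\end{equation}
In particular $w(y,B)<6$. So $w(xz,B)\ge4$ by Claim~\ref{clm:path}, and \eqref{eq:B} gives
\begin{equation}\label{eq:ay}
w(a,B)+w(y,B)\le3.
\end{equation}

Since $A-a+z$ is fair, there is no $u\in B$ for which $B-u+a$ and $xyu$ are both good. Thus $2w(a,B)+w(xy,B)\ge6$ by Proposition~\ref{prop:swap}(b), and subtracting this from \eqref{eq:B} leaves $w(yz,B)\le5$. So $yzu$ is good for some $u\in B$. Choose such a $u$ with $w(uz)$ as small as possible.

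Each row below shows a partition of $W\cup A\cup B$ whose first triple is good. None of them can extend to a solution, so Proposition~\ref{prop:fair} yields the inequality on the right:
\[
\begin{array}{lll@{\qquad\quad}l}
A,     & yzu, & B-u+x: & w(x,B-u)\ge2,\\[2pt]
A-a+x, & yzu, & B-u+a: & w(a,B-u)\ge2,\\[2pt]
A-a+x, & azu, & B-u+y: & w(u,az)+w(y,B-u)\ge2.
\end{array}
\]
(The last row uses $w(az)\le1$.) The second inequality and \eqref{eq:ay} give $w(y,B)\le1$. Adding the second and third gives $w(a,B)+w(y,B)+w(uz)\ge4$. As $w(uz)\le1$, it follows from \eqref{eq:ay} that
\[
w(uz)=1\qquad\text{and}\qquad w(a,B)+w(y,B)=3.
\]
A vertex $b\in B$ with $w(bz)=0$ would make $yzb$ good, contrary to the choice of $u$. So $w(bz)\ge1$ for all $b\in B$. On the other hand, $w(x,B)\ge2$ by the first row, and $w(x,B)+w(z,B)\le5$ by \eqref{eq:B}. Hence $w(x,B)=2$, and $w(bz)=1$ for all $b\in B$.

By Proposition~\ref{prop:swap}(a), $B-b+x$ is good for some $b\in B$. The triple $yzb$ is fair, because $w(yz)=0$, $w(bz)=1$ and $w(by)\le1$. So swapping $x$ with $b$ turns $\mathcal P$ into a solution. This contradiction settles Case~0.

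\bigskip\noindent\emph{Case 1}: $n=3k+1$. Here $\delta(M)\ge4k+1$. Removing any vertex leaves $3k$ vertices and minimum degree at least $4k-1$, so Case~0 provides a solution.

\bigskip\noindent\emph{Case 2}: $n=3k+2$. Here $\delta(M)\ge4k+2$. Join a new vertex to every old vertex by two edges. The resulting multigraph has $3(k+1)$ vertices and minimum degree at least $4k+4$, so it has a solution by Case~0. Discard the triple containing the new vertex. The other $k$ triples are fair and at most one of them is bad, so they form a solution for $M$.
\end{proof}

\end{document}
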